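\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\Re{{\rm Re\,}}
\def\eps{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Plurisubharmonic variation of Bergman kernels]
{A short proof of the plurisubharmonic variation of weighted Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the slices $D_t$ of a pseudoconvex domain $D$ in
$\C^k_t\times\C^n_z$, weighted by a plurisubharmonic function on $D$.
Berndtsson proved that their Bergman kernels $K_t(z,z)$ have a
plurisubharmonic logarithm. We give a short proof of this theorem in
full generality. Its only non-elementary ingredient is H\"ormander's
existence theorem, in its non-sharp textbook form. The kernel is never
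differentiated, no extension theorem is used, and neither the domain
nor the weight is made smooth.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\phi$ is plurisubharmonic on a pseudoconvex open set
$D\subset\C^k_t\times\C^n_z$. Write $D_t=\{z;(t,z)\in D\}$, and for $h$
holomorphic in $D_t$ put
$$
\|h\|_t^2=\int_{D_t}|h|^2e^{-\phi(t,\cdot)}.
$$
Integrals are taken with respect to Lebesgue measure, and
$0\cdot\infty=0$. The functions of finite norm form a Hilbert space,
whose reproducing kernel $K_t$ is given on the diagonal by
\begin{equation}\label{extremal}
K(t,z):=K_t(z,z)=\sup\{|h(z)|^2;\ \|h\|_t\leq 1\}.
\end{equation}
The supremum is finite, since $\phi$ is locally bounded above. Our aim
is a simple proof of the main theorem of Berndtsson's paper \cite{B06}.

\begin{thm}\label{main}
For every pseudoconvex domain $D$ and every plurisubharmonic $\phi$ on
$D$, the function $\log K(t,z)$ is either plurisubharmonic on $D$ or
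identically $-\infty$.
\end{thm}

The unweighted case with $n=1$ is due to Maitani and Yamaguchi
\cite{MY}. As explained in \cite{B06}, the theorem is a complex
counterpart of Pr\'ekopa's theorem, and it contains a version of
Kiselman's minimum principle.

The earlier proofs that we know are of three kinds. Those of the first
kind are curvature computations. Both proofs in \cite{B06}
differentiate $K_t$ twice with respect to $t$, which is justified by
the regularity theory of the $\dbar$-Neumann problem. In \cite{B09}
this is replaced by Griffiths' formula for the curvature of a
subbundle, combined with the sharp form of H\"ormander's estimate. The
computations are made for a product domain and a smooth weight. The
general case then requires a second argument, in which $D$ is imitated
by large weights on a product. In \cite{B06} this takes five lemmas,
one of them a Runge type theorem for non-smooth domains. The recent
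notes \cite{Chen} also pass to the general case in this way.

Proofs of the second kind start from the Ohsawa--Takegoshi extension
theorem. Guan and Zhou \cite{GZ} showed that Theorem \ref{main} follows
in a few lines from extension with the optimal constant. Here the
difficulty lies in the extension theorem, which can in turn be deduced
from Berndtsson's results \cite{BL}. Deng, Wang, Zhang and Zhou
\cite{DWZZ} showed that a non-optimal constant is enough, if the
extension theorem is applied to all fiber powers of $D$.

Proofs of the third kind use a converse to H\"ormander's estimate, and
are the closest to ours. Deng, Ning, Wang and Zhou \cite{DNWZ} observe
that the bundle of Bergman spaces of a smooth family, and its tensor
powers, inherit $\dbar$-estimates from the total space and its fiber
powers. They get positivity from this in two ways. One is through the
Bochner--Kodaira--Nakano identity in infinite rank. The other, building
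on \cite{HI} and \cite{DNW}, is to construct holomorphic sections with
a prescribed value by means of singular weights, and then apply a
criterion from \cite{DWZZ}. These criteria are stated for smooth and
for continuous metrics respectively, so the passage to general $D$ and
$\phi$ remains to be made. (For later work on singular metrics, see
\cite{LZ}.)

We shall prove directly that $K$ satisfies the maximum principle. Two
observations make this short. The first is that no holomorphic function
on the total space has to be constructed. Given $h$ on the central
slice and a bump function $\theta$, we solve
$$
\dbar u=\theta(t)h(z_1)\cdots h(z_m)\,d\bar t
$$
on the $m$th fiber power. One integration by parts in $t$ recovers
$h(0)^m$ from the values of $u$ near the circle $|t|=1$, and $m$th
roots remove all constants. This is done in section 2, assuming that
the norm of $h$ is controlled on the nearby slices. The second
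observation is that this assumption holds automatically once $\phi$ is
replaced by its maximum over balls of radius $\eps$. The general case
is thereby reduced, in section 3, to one application of Montel's
theorem and Fatou's lemma.

Several of the ideas are borrowed. Fiber powers go back to Berndtsson
\cite{B98}, and are used for the present problem in \cite{DWZZ} and
\cite{DNWZ}. B\l ocki \cite{Bl} also removes a constant from a Bergman
kernel estimate by taking powers. The integration by parts is modeled
on the one-variable converse to H\"ormander's estimate in \cite{B98}.
Maxima over balls are a classical regularization, see for instance
\cite{Kis}, and the normal family argument is standard. The devices of
translating the slices and adding a function of $t$ to the weight are
both in \cite{B06}. What we contribute is the direct argument formed by
the two observations above. None of the results of these papers is used
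in it.

\tableofcontents

\section{The maximum principle in a special case}

From now on open sets may be disconnected, and plurisubharmonic
functions may be identically $-\infty$. We use the elementary
properties of pseudoconvex sets from \cite[Section 2.6]{H}. In
particular, pseudoconvexity is preserved by finite intersections, by
inverse images under complex affine maps, and by passing to a sublevel
set of a continuous plurisubharmonic function. Beyond this we need only
the following result, \cite[Theorem 4.4.2]{H}.

\begin{thm}[H\"ormander]\label{hormander}
Let $\Phi$ be plurisubharmonic on a pseudoconvex open set
$\Omega\subset\C^N_w$. Let $f=\sum f_jd\bar w_j$ be $\dbar$-closed,
with $|f|^2e^{-\Phi}=\sum|f_j|^2e^{-\Phi}$ integrable. Then $\dbar u=f$
has a solution $u\in L^2_{\rm loc}(\Omega)$ such that
$$
\int_\Omega|u|^2e^{-\Phi}(1+|w|^2)^{-2}\leq\int_\Omega|f|^2e^{-\Phi}.
$$
\end{thm}

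If $f$ is smooth then so is $u$, because its Laplacian is
$4\sum\partial f_j/\partial w_j$. We denote the open unit disk by
$\Delta$.

\begin{prop}\label{special}
Let $k=1$, and assume that $D$ is bounded and contains
$\bar\Delta\times\{0\}$. Let $0<\eps<1/2$. Suppose that $h$ is
holomorphic on an open set containing all the slices $D_t$ with
$|t|<\eps$, and that $\|h\|_t\leq1$ for these $t$. Then
$$
|h(0)|^2\leq\sup_{t\in A}K(t,0),\qquad A=\{1-\eps\leq|t|\leq1\}.
$$
\end{prop}

\begin{proof}
Let $M$ be any number larger than the supremum. Choose smooth functions
$\theta$ and $\chi$, with compact support in $\{|t|<\eps\}$ and in
$\Delta$ respectively, such that $\int\theta=1$ and $\chi=1$ for
$|t|\leq1-\eps$. For $m\geq1$ put
$$
\Omega=\{(t,z_1,\dots,z_m);\ (t,z_j)\in D\text{ for all }j\},
\qquad \Phi=\sum_{j=1}^m\phi(t,z_j).
$$
Then $\Phi$ is plurisubharmonic, and $\Omega$ is pseudoconvex, being an
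intersection of $m$ inverse images of $D$ under linear maps. The form
$$
f=\theta(t)h(z_1)\cdots h(z_m)\,d\bar t,
$$
taken to be zero for $|t|\geq\eps$, is smooth and $\dbar$-closed on
$\Omega$. Moreover
$$
\int_\Omega|f|^2e^{-\Phi}=\int_{|t|<\eps}|\theta|^2\|h\|_t^{2m}
\leq\int|\theta|^2 .
$$
If $D$ lies in the ball of radius $R$ about the origin, then $\Omega$
lies in the ball of radius $\sqrt m\,R$. Theorem \ref{hormander}
therefore gives a smooth solution of $\dbar u=f$ with
\begin{equation}\label{estimate}
\int_\Omega|u|^2e^{-\Phi}\leq(1+mR^2)^2\int|\theta|^2 .
\end{equation}

Set $v(t)=u(t,0,\dots,0)$. This function is smooth near $\bar\Delta$,
and $\partial v/\partial\bar t=\theta\,h(0)^m$. Hence
\begin{equation}\label{parts}
h(0)^m=\int\chi\,\frac{\partial v}{\partial\bar t}
=-\int_A\frac{\partial\chi}{\partial\bar t}\,v .
\end{equation}
Now fix $t\in A$. By \eqref{extremal}, $|g(0)|^2\leq M\|g\|_t^2$ for
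every $g$ holomorphic in $D_t$. Since $f$ has only a $d\bar t$
component, $u$ is holomorphic in each $z_j$. Applying the inequality to
$z_1,\dots,z_m$ in turn, we get
\begin{equation}\label{product}
|v(t)|^2\leq M^m\int_{D_t\times\dots\times D_t}
|u(t,\cdot)|^2e^{-\Phi(t,\cdot)} .
\end{equation}
The Cauchy--Schwarz inequality in \eqref{parts}, followed by
\eqref{product} and \eqref{estimate}, gives
$$
|h(0)|^{2m}\leq M^m(1+mR^2)^2
\int|\theta|^2\int\Big|\frac{\partial\chi}{\partial\bar t}\Big|^2 .
$$
The two integrals do not depend on $m$. Taking $m$th roots and letting
$m\to\infty$, we obtain $|h(0)|^2\leq M$.
\end{proof}

\section{Theorem \ref{main} in the general case}

Let $D$ and $\phi$ be arbitrary, and let $d(p)$ be the distance from
$p=(t,z)$ to the complement of $D$. For $\eps>0$ define
$$
D^\eps=\{p\in D;\ d(p)>\eps,\ |p|<1/\eps\},\qquad
\phi^\eps(p)=\max_{|q|\leq\eps}\phi(p+q).
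$$
The set $D^\eps$ is bounded, and it is pseudoconvex since $-\log d$ is
plurisubharmonic. The function $\phi^\eps$ is upper semicontinuous on
$D^\eps$, because $\phi$ is upper semicontinuous and the closed ball is
compact. As it is a supremum of plurisubharmonic functions, it is
plurisubharmonic. We write $\|\cdot\|_{t,\eps}$ and $K^\eps$ for the
norms and the kernel \eqref{extremal} associated with $D^\eps$ and
$\phi^\eps$. Since $D^\eps\subset D$ and $\phi^\eps\geq\phi$, we have
$K\leq K^\eps$ on $D^\eps$.

The point of the definition is that if $(t,z)\in D^\eps$ and
$|t|\leq\eps$, then $(0,z)\in D$ and $\phi^\eps(t,z)\geq\phi(0,z)$.
Thus, for every $h$ holomorphic in $D_0$,
\begin{equation}\label{nearby}
D^\eps_t\subset D_0\quad\text{and}\quad\|h\|_{t,\eps}\leq\|h\|_0
\qquad\text{when }|t|\leq\eps .
\end{equation}
The next lemma lets us return from $K^\eps$ to $K$.

\begin{lma}\label{limit}
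If $\eps_j\to0$ and $p_j\to p\in D$, then
$\limsup K^{\eps_j}(p_j)\leq K(p)$. In particular, $K$ is upper
semicontinuous.
\end{lma}

\begin{proof}
Write $p_j=(t_j,z_j)$ and $p=(t,z)$, and pass to a subsequence along
which the upper limit is a limit. For large $j$ choose $h_j$
holomorphic in $D^{\eps_j}_{t_j}$ with
$$
\|h_j\|_{t_j,\eps_j}\leq1,\qquad
|h_j(z_j)|^2\geq K^{\eps_j}(p_j)-1/j .
$$
Any compact subset of $D_t$ lies in $D^{\eps_j}_{t_j}$ for large $j$,
and the weights $\phi^{\eps_j}(t_j,\cdot)$ are uniformly bounded above
on it. So the $h_j$ are bounded in $L^2$ on compact subsets of $D_t$.
By Montel's theorem a subsequence converges locally uniformly on $D_t$
to a holomorphic function $h$. Since $\phi$ is upper semicontinuous,
$$
\limsup\phi^{\eps_j}(t_j,\zeta)\leq\phi(t,\zeta),\qquad\zeta\in D_t,
$$
and Fatou's lemma gives $\|h\|_t\leq1$. Therefore
$\lim K^{\eps_j}(p_j)\leq|h(z)|^2\leq K(p)$. The last assertion follows
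because $K(p_j)\leq K^{\eps_j}(p_j)$ for large $j$.
\end{proof}

\begin{lma}\label{maximum}
If $k=1$ and $D$ contains $\bar\Delta\times\{0\}$, then
$$
K(0,0)\leq\sup_{|t|=1}K(t,0).
$$
\end{lma}

\begin{proof}
Let $h$ be holomorphic in $D_0$ with $\|h\|_0\leq1$. For small $\eps$
the set $D^\eps$ contains $\bar\Delta\times\{0\}$, and by
\eqref{nearby} Proposition \ref{special} applies to $D^\eps$,
$\phi^\eps$ and $h$. It gives a point $t_\eps$ with
$$
1-\eps\leq|t_\eps|\leq1,\qquad |h(0)|^2\leq K^\eps(t_\eps,0)+\eps .
$$
Along some sequence $\eps\to0$ the points $t_\eps$ converge to a point
$t$ of the unit circle, and Lemma \ref{limit} shows that
$|h(0)|^2\leq K(t,0)$. Now take the supremum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{limit}, $\log K$ is upper semicontinuous. It remains to
prove the submean inequality on each affine disk
$\{p+\tau q;\ |\tau|\leq1\}$ contained in $D$. Let $P$ be a polynomial
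such that $\log K(p+\tau q)\leq\Re P(\tau)$ for $|\tau|=1$. Define
$L:\C\times\C^n\to\C^k\times\C^n$ by $L(\tau,\zeta)=p+\tau q+(0,\zeta)$,
and put
$$
\tilde D=L^{-1}(D),\qquad
\tilde\phi(\tau,\zeta)=\phi(L(\tau,\zeta))-\Re P(\tau).
$$
Then $\tilde D$ is pseudoconvex and contains $\bar\Delta\times\{0\}$,
and $\tilde\phi$ is plurisubharmonic. Each slice $\tilde D_\tau$ is a
translate of a slice of $D$, and its weight differs from the translated
weight by the constant $-\Re P(\tau)$. The corresponding kernel is
therefore
$$
\tilde K(\tau,0)=e^{-\Re P(\tau)}K(p+\tau q).
$$
This is at most 1 for $|\tau|=1$. By Lemma \ref{maximum} it is at most
1 for $\tau=0$, so
$$
\log K(p)\leq\Re P(0)=\frac1{2\pi}\int_0^{2\pi}\Re P(e^{is})\,ds .
$$
Real parts of polynomials are uniformly dense among the real continuous
functions on the circle, and an upper semicontinuous function on the
circle is a decreasing limit of continuous ones. Taking the infimum
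over $P$ we thus obtain
$$
\log K(p)\leq\frac1{2\pi}\int_0^{2\pi}\log K(p+e^{is}q)\,ds ,
$$
which proves the theorem.
\end{proof}

\def\listing#1#2#3{{\sc #1}:\ {\it #2}, \ #3.}

\begin{thebibliography}{99}

\bibitem{B98}\listing{B Berndtsson}{Prekopa's theorem and Kiselman's
minimum principle for plurisubharmonic functions}{Math. Ann. 312
(1998), 785--792}

\bibitem{B06}\listing{B Berndtsson}{Subharmonicity properties of the
Bergman kernel and some other functions associated to pseudoconvex
domains}{Ann. Inst. Fourier 56 (2006), 1633--1662; arXiv:math/0505469}

\bibitem{B09}\listing{B Berndtsson}{Curvature of vector bundles
associated to holomorphic fibrations}{Ann. of Math. 169 (2009),
531--560; see also arXiv:math/0505470}

\bibitem{BL}\listing{B Berndtsson and L Lempert}{A proof of the
Ohsawa--Takegoshi theorem with sharp estimates}{J. Math. Soc. Japan 68
(2016), 1461--1472}

\bibitem{Bl}\listing{Z B\l ocki}{A lower bound for the Bergman kernel
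and the Bourgain--Milman inequality}{Geometric Aspects of Functional
Analysis, Lecture Notes in Math. 2116, Springer, 2014, 53--63}

\bibitem{Chen}\listing{B-Y Chen}{Lectures on Bergman theory (the first
part)}{arXiv:2611.22347}

\bibitem{DNW}\listing{F Deng, J Ning and Z Wang}{Characterizations of
plurisubharmonic functions}{arXiv:1910.06518}

\bibitem{DNWZ}\listing{F Deng, J Ning, Z Wang and X Zhou}{Positivity of
holomorphic vector bundles in terms of $L^p$-conditions of
$\dbar$}{arXiv:2001.01762}

\bibitem{DWZZ}\listing{F Deng, Z Wang, L Zhang and X Zhou}{New
characterizations of plurisubharmonic functions and positivity of
direct image sheaves}{arXiv:1809.10371}

\bibitem{GZ}\listing{Q Guan and X Zhou}{A solution of an $L^2$
extension problem with an optimal estimate and applications}{Ann. of
Math. 181 (2015), 1139--1208}

\bibitem{H}\listing{L H\"ormander}{An introduction to complex analysis
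in several variables}{3rd edition, North-Holland, 1990}

\bibitem{HI}\listing{G Hosono and T Inayama}{A converse of
H\"ormander's $L^2$-estimate and new positivity notions for vector
bundles}{arXiv:1901.02223}

\bibitem{Kis}\listing{C O Kiselman}{Attenuating the singularities of
plurisubharmonic functions}{Ann. Polon. Math. 60 (1994), 173--197}

\bibitem{LZ}\listing{Z Liu and X Zhang}{From the optimal
$L^2$-estimates $(p,n)$ and $(n,p)$-forms to uniform Griffiths
$p$-positivity via convolution and restriction}{arXiv:2610.28236}

\bibitem{MY}\listing{F Maitani and H Yamaguchi}{Variation of Bergman
metrics on Riemann surfaces}{Math. Ann. 330 (2004), 477--489}

\end{thebibliography}
\end{document}
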